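\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{prf}{\par\medskip\noindent{\bfseries Proof. }}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{prfof}[1]{\par\medskip\noindent{\bfseries Proof of #1. }}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{Cancelling exponents of finite structures\\ and finite presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Birkhoff's cancellation problem for exponents in the setting of
arbitrary finite relational structures. For every signature and every exponent
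$C$, we prove that $A^C\cong B^C$ if and only if $A\times C\cong B\times C$,
provided that $A$ and $B$ are uniform; this includes all structures on groups
whose relations are cosets. We also prove cancellation for unrestricted $A$ and
$B$ along three kinds of isomorphism. The problem with no hypothesis at all
remains open.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{bir}, Birkhoff conjectures that a non-empty exponent can be cancelled
from an isomorphism $A^C\cong B^C$ of finite posets. Results for lattices and
for linearly ordered exponents are given in \cite{djr}, \cite{jm} and
\cite{bmn}, and McKenzie proves the conjecture in \cite{mck}. In \cite{lov1},
Lov\'asz extends products and exponentials to arbitrary finite relational
structures. He shows that a direct factor can be cancelled if it has a loop, and
he studies other factors in \cite{lov2}. For exponents, Hammack treats graphs
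with $C=K_2$ in \cite{ham}, but we know of no cancellation theorem for general
signatures. The natural statement to aim for is that exponents cancel exactly as
well as factors do:
\[A^C\cong B^C \iff A\times C\cong B\times C. \tag{$*$}\]
If $C$ has a loop, the right hand side says that $A\cong B$.

Our main result is that $(*)$ holds, for every signature and every $C$, when $A$
and $B$ are \emph{uniform}. This means that any two extendable partial
homomorphisms with the same domain have equally many extensions. A structure on
a group whose relations are cosets is uniform, and so is any structure with a
Latin square as a polymorphism.

We then remove every condition on the relations of $A$ and $B$, and place one on
the isomorphism $\theta:A^C\lra B^C$ instead. We show that
$A\times C\cong B\times C$ in each of the following cases:
\begin{enumerate}
\item $\theta$ preserves the number of satisfied constraints;
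\item $\theta$ is linear, for some embeddings of $A$ and $B$ in vector spaces;
\item $C$ has a loop and $\theta$ is a homomorphism, for some algebra structures
on $A$ and $B$ in a congruence distributive variety.
\end{enumerate}
The main result, and cases (ii) and (iii), are proved for presheaves on any
finite category. These results fall short of the whole problem: we neither prove
nor refute $(*)$ without hypotheses, and we do not recover McKenzie's theorem
for all posets.

Section~\ref{exps} describes structures as presheaves and reduces $(*)$ to a
question about counting morphisms. The idea is then as follows. An isomorphism
$A^C\cong B^C$ gives $A^{C^n}\cong B^{C^n}$ for every $n\geq 1$, and we want the
case $n=0$. So we look for numerical invariants of $A^{C^n}$ whose dependence on
$n$ is rigid enough to be extrapolated. In Section~\ref{words} we prove a
combinatorial result which supplies this rigidity, and in Section~\ref{cancel}
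we apply it four times.

The method has several precedents. The order on words in Section~\ref{words},
and its use together with the lexicographic order, come from Aichinger, Mayr and
McKenzie \cite{amm} and from Sam and Snowden \cite{ss}. The latter also show
that the resulting counting sequences are eventually exponential polynomials.
What matters here is that, in the presence of a base letter, the formula is
valid all the way down to $n=0$. Cardinalities of iterated free loop spaces are
extrapolated, for a different purpose, by Yanovski \cite{yan}. Apart from
Higman's lemma \cite{hig}, we prove everything that we use.

\subsubsection*{Terminology}

\begin{enumerate}
\item $\T$ is a category with finitely many objects and arrows. Unless we say
otherwise, a `presheaf' is a presheaf of finite sets on $\T$. We write $y(t)$
for the presheaf represented by $t$.
\item $[X,Y]$ is the set of morphisms from $X$ to $Y$.
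\item A `point' of $C$ is a morphism $1\lra C$. For a relational structure this
is a loop, that is, an element $c$ such that $(c,\ldots,c)$ lies in every
relation.
\item Signatures and structures are finite, and arities are positive.
\end{enumerate}

\section{Exponentials}\label{exps}

In this section we fix the setting, recall Lov\'asz's counting argument, and
define uniformity.

\subsection{Structures as presheaves}\label{structures}

Let $A$ and $C$ be structures for a relational signature $L$. The elements of
the exponential $A^C$ are all the functions from $C$ to $A$. For a symbol $R$ of
arity $k$, put
\[N_R(f_1,\ldots,f_k)=\bigl|\{(c_1,\ldots,c_k)\in C(R):
(f_1c_1,\ldots,f_kc_k)\in A(R)\}\bigr|.\]
The tuple $(f_1,\ldots,f_k)$ is related by $R$ in $A^C$ if this number is
$|C(R)|$.

Let $\T_L$ have an object $V$ and, for each symbol $R$ of arity $k$, an object
$R$ with $k$ arrows $V\lra R$. An $L$-structure is a presheaf on $\T_L$ for
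which each $A(R)\lra A(V)^k$ is injective. Products of structures are their
products as presheaves. The formula
\[A^C(t)=[y(t)\times C,A]\]
shows that the same is true of exponentials. So it suffices to work with
presheaves.

Birkhoff's setting is also included. If posets are regarded as reflexive
directed graphs, their exponential as presheaves is the poset of monotone maps.

\subsection{Counting morphisms}

The following argument is due to Lov\'asz \cite{lov1}. It applies to presheaves,
which are many-sorted unary algebras.

\begin{lemma}\label{lovasz}
Let $A$ and $B$ belong to a class $\mathcal K$ of finite many-sorted algebras.
Then $A\cong B$ in either of the following cases.
\begin{enumerate}
\item $\mathcal K$ is closed under quotients, and $|[Z,A]|=|[Z,B]|$ for all
$Z\in\mathcal K$.
\item $\mathcal K$ is closed under subalgebras, and $|[A,D]|=|[B,D]|$ for all
$D\in\mathcal K$.
\end{enumerate}
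\end{lemma}

\begin{prf}
For (i), classify morphisms out of $Z$ by their kernels. By induction on the
size of $Z$, there are as many injective morphisms from $Z$ to $A$ as to $B$.
Taking $Z=A$ and $Z=B$ gives injections in both directions, and these are
isomorphisms by finiteness. For (ii), classify morphisms by their images, and
argue in the same way with surjections.
\end{prf}

\begin{lemma}\label{reduce}
For presheaves $A$, $B$ and $C$, the following are equivalent:
\begin{enumerate}
\item $A\times C\cong B\times C$;
\item $|[Z,A]|=|[Z,B]|$ for every $Z$ which admits a morphism to $C$.
\end{enumerate}
They imply that $A^C\cong B^C$. If $C$ has a point, they imply that $A\cong B$.
\end{lemma}

\begin{prf}
The equivalence follows from Lemma~\ref{lovasz} and the equation
\[|[Z,A\times C]|=|[Z,A]|\cdot|[Z,C]|.\]
Applying (ii) to $Z=X\times C$ gives $|[X,A^C]|=|[X,B^C]|$ for all $X$, and so
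$A^C\cong B^C$. If $C$ has a point then (ii) applies to every $Z$.
\end{prf}

Thus the implication from right to left in $(*)$ always holds.

Some condition on $C$ is needed to conclude that $A\cong B$. For example, let
$A$ and $B$ be $\mathbb Z/3$ with the ternary relations $x+y+z=0$ and $x+y+z=1$
respectively. The map $(a,b)\mapsto(a+b,b)$ is an isomorphism
$A\times B\cong B\times B$, so $A^B\cong B^B$. However, $A$ has a loop and $B$
has none.

\subsection{Uniform presheaves}

\begin{definition}
A presheaf $A$ is \emph{uniform} if, for every presheaf $Y$ and every
subpresheaf $X\subseteq Y$, all the non-empty fibres of the restriction map
$[Y,A]\lra[X,A]$ have the same size.
\end{definition}

For example, suppose that $A$ underlies a presheaf of groups, of heaps (with the
operation $xy^{-1}z$), or of quasigroups. Then restriction is a homomorphism of
finite algebras of the same kind, so its non-empty fibres have equal size. This
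covers the two classes of structures named in the Introduction.

Morphisms into a uniform presheaf can be counted one element at a time. Choose a
total order on the set of all elements of $Y$. For an element $x$ and a morphism
$h:Y\lra A$, put
\[b_h(x)=\bigl|\{g(x): g\in[Y,A],\ g(u)=h(u)\mbox{ for all }u<x\}\bigr|.\]

\begin{lemma}\label{branch}
Let $A$ be uniform and let $[Y,A]$ be non-empty. Then $b_h(x)$ is independent of
$h$. Writing it as $b(x)$, we have
\[|[Y,A]|=\prod_x b(x).\]
\end{lemma}

\begin{prf}
Let $N_x$ be the number of morphisms which agree with $h$ at all $u<x$, and
$N'_x$ the number which agree with $h$ at all $u\leq x$. These are the sizes of
fibres of restriction to the subpresheaves generated by those elements. So they
do not depend on $h$, and $N_x=b_h(x)N'_x$. The product of these equations
telescopes.
\end{prf}

\section{Counting words}\label{words}

In this section we prove the result which allows us to extrapolate.

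\subsection{Informal description}

An element of $C^n(t)$ is a word of length $n$ in the alphabet $C(t)$. A
diagonal $C^n\lra C^{n+1}$ repeats a letter, a projection deletes one, and a
point of $C$ lets us insert one. Suppose that some piece of data attached to a
word is determined by the data attached to lexicographically earlier words.
These operations carry such a dependence from one word to another.

By Higman's lemma, finitely many dependences then account for all the others, so
the dependent words are recognised by a finite automaton. The base letter gives
this automaton a loop at every state, and so its transition matrix is
invertible. This is what lets us run the count backwards.

\subsection{Exponential polynomials}

\begin{definition}
An \emph{exponential polynomial} is a real sequence of the form
\[a(n)=\sum_{j=1}^{J}p_j(n)\,j^n\qquad\mbox{for all }n\geq 0,\]
where the $p_j$ are polynomials.
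\end{definition}

Such sequences form a vector space. By considering the dominant term we see that
each of them is either constant or tends to $\pm\infty$. Applying this to a
difference gives the following.

\begin{lemma}\label{extrap}
Two exponential polynomials which agree for all $n\geq 1$ also agree at $n=0$.
\end{lemma}

\subsection{Cells and moves}\label{cells}

Fix a finite totally ordered set of \emph{types}. For each type $i$, fix a
non-empty finite totally ordered alphabet $\Sigma_i$, whose least element we
call its \emph{base letter}. A \emph{cell} of length $n$ is a pair $(i,w)$ with
$w\in\Sigma_i^n$. Cells of the same length are ordered first by type and then
lexicographically.

A \emph{move} acts on all the cells of a given length, and preserves their
types. There are three kinds:
\begin{itemize}
\item an \emph{insertion} puts the base letter in at a given position $p$;
\item a \emph{duplication} puts in at position $p$ a copy of the letter at a
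given position $q<p$;
\item a \emph{deletion} removes the letter at position $p$.
\end{itemize}
Insertions and duplications are \emph{admissible} at every cell. A deletion is
admissible at $x$ if the letter which it removes from $x$ is the base letter.

\begin{lemma}\label{order}
If $\sigma$ is admissible at $x$ and $u<x$, then $\sigma u<\sigma x$.
\end{lemma}

\begin{prf}
This is clear if the types differ. Otherwise let $r$ be the first position at
which $u$ and $x$ differ. A move at a position $p>r$ leaves the first $r$
letters unchanged. An insertion or duplication at $p\leq r$ puts the same letter
into both words, and a deletion at $p<r$ removes the same letter from both.
Finally, a deletion at $p=r$ is not admissible at $x$, since the letter of $x$
at position $r$ is not the least one.
\end{prf}

\begin{proposition}\label{count}
Let $k$ be a real function on cells which takes finitely many values. Suppose
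that $k(\sigma x)\leq k(x)$ whenever $\sigma$ is admissible at $x$. Then the sum
of $k(x)$ over the cells $x$ of length $n$ is an exponential polynomial in $n$.
\end{proposition}

We deduce this from the following lemma.

\begin{lemma}\label{lang}
Let $\Sigma$ be a finite alphabet with base letter $\ast$. Let $U$ be a set of
words which is closed under admissible moves. Then $|U\cap\Sigma^n|$ is an
exponential polynomial in $n$.
\end{lemma}

\begin{prf}
For a word $v=a_1\cdots a_m$ not containing $\ast$, put
$S_i=\{\ast,a_1,\ldots,a_i\}$ and
\[L(v)=S_0^*\,a_1\,S_1^*\,a_2\cdots a_m\,S_m^*,\]
where $S^*$ denotes the set of words over $S$. Every word of $L(v)$ is obtained
from $v$ by insertions and duplications. So $v\in U$ implies
$L(v)\subseteq U$.

We first show that $U$ is a finite union of such sets. Suppose not. Since $U$ is
closed under deleting $\ast$, and each $L(v)$ is closed under inserting it, we
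can choose words $v_1,v_2,\ldots\in U$ not containing $\ast$ with
$v_j\notin L(v_i)$ whenever $i<j$. After passing to a subsequence, they all use
the same letters $b_1,\ldots,b_r$, with first occurrences in this order. Write
\[v_i=b_1u_{i1}\,b_2u_{i2}\cdots b_ru_{ir},\qquad
u_{il}\in\{b_1,\ldots,b_l\}^*.\]
Higman's lemma \cite{hig} says that the words over a finite alphabet are
well-quasi-ordered by the subsequence relation. A finite product of
well-quasi-orders is again one. So there are $i<j$ such that $u_{il}$ is a
subsequence of $u_{jl}$ for every $l$. But then $v_j\in L(v_i)$, a
contradiction.

Next we recognise $L(v)$ by a deterministic automaton with states
\[0<1<\cdots<m<\infty.\]
The initial state is $0$ and the accepting state is $m$. From a state $i<m$, the
letter $a_{i+1}$ leads to $i+1$. Every other letter of $S_i$ fixes the state
$i$, and every letter of $S_m$ fixes $m$. All remaining transitions lead to
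$\infty$.

An accepted word clearly lies in $L(v)$. Conversely, fix a factorisation of a
word of $L(v)$ as displayed above. The sets $S_i$ increase with $i$. So by
induction along the word, once $i$ of the displayed letters $a_1,\ldots,a_m$
have been read, the state lies between $i$ and $m$. Thus the word is accepted.

It follows that $U$ is recognised by a finite product of these automata. In this
product no transition decreases any coordinate, and $\ast$ fixes every state.
Let $Q$ be the matrix which counts the letters leading from one state to
another. Then $Q$ is triangular for a suitable ordering of the states, and its
diagonal entries are \emph{positive} integers. For every $n\geq0$, the number
$|U\cap\Sigma^n|$ is a sum of certain fixed entries of $Q^n$. The Jordan form of
$Q$ has no block with eigenvalue zero, so these entries are exponential
polynomials.
\end{prf}

\begin{prfof}{Proposition \ref{count}}
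On the cells of a fixed type, $k$ is a finite linear combination of the
indicator functions of the sets $\{x:k(x)\leq v\}$. These sets are closed under
admissible moves. Apply Lemma~\ref{lang} and sum over the types.
\end{prfof}

\subsection{The cells of $Z\times C^n$}\label{realise}

Let $\gamma:Z\lra C$ be a morphism of presheaves. Take as types the pairs
$(t,z)$ with $z\in Z(t)$, in any order. Give the type $(t,z)$ the alphabet
$C(t)$, ordered so that $\gamma(z)$ is least. Then the cells of length $n$ are
precisely the elements of $Z\times C^n$. Moreover, each move is a morphism of
presheaves
\[\sigma:Z\times C^n\lra Z\times C^{n\pm1}.\]
For insertions this uses the naturality of $\gamma$.

We will also need lists of at most $r$ elements of $Z\times C^n$, for a fixed
$r$. Such a list is again a cell of length $n$. Its type is the list of the
types $(t_l,z_l)$, its alphabet is $\prod_l C(t_l)$, and its base letter is
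$(\gamma z_l)_l$. For the empty list the alphabet has one letter. A move acts on
a list by acting on each entry.

\section{Cancellation}\label{cancel}

In this section we prove the results announced in the Introduction.

\subsection{Uniform bases}

We prove the following statements, of which Theorem~\ref{main} is the main
result.

\begin{proposition}\label{tame}
Let $A$ be uniform, and let $Z$ admit morphisms to both $A$ and $C$. Then
$\log|[Z\times C^n,A]|$ is an exponential polynomial in $n$.
\end{proposition}

\begin{theorem}\label{main}
Let $A$ and $B$ be uniform presheaves, and let $C$ be any presheaf. Then
\[A^C\cong B^C\iff A\times C\cong B\times C.\]
In particular, if $C$ has a point then $A^C\cong B^C$ implies $A\cong B$.
\end{theorem}

\begin{corollary}\label{modules}
Let $A$ and $B$ be presheaves of finite modules over a finite ring $\Lambda$,
and let $C$ have a point. If $A^C\cong B^C$ as presheaves of modules, then
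$A\cong B$ as presheaves of modules.
\end{corollary}

\begin{corollary}\label{sums}
Let $C$ have a point, and suppose that $Z\times C$ is connected whenever $Z$ is.
If $A$ and $B$ are finite coproducts of uniform presheaves and $A^C\cong B^C$,
then $A\cong B$.
\end{corollary}

The hypothesis on $C$ in Corollary~\ref{sums} holds for every connected
reflexive graph, and for every connected $q$-truncated simplicial set with
$q\geq1$.

\begin{prfof}{Proposition \ref{tame}}
Choose $\gamma:Z\lra C$, and order the elements of $Z\times C^n$ as in
Section~\ref{realise}. Each set $[Z\times C^n,A]$ is non-empty, so by
Lemma~\ref{branch} we have
\[\log|[Z\times C^n,A]|=\sum_x\log b(x),\]
summed over the cells of length $n$. Each $b(x)$ is a positive integer bounded
by the size of $A$. By Proposition~\ref{count}, it suffices to show that
$b(\sigma x)\leq b(x)$ when $\sigma$ is admissible at $x$.

Choose a morphism $h$ from the codomain of $\sigma$ to $A$. Let $g$ be any
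morphism which agrees with $h$ at all cells before $\sigma x$. By
Lemma~\ref{order}, $g\sigma$ agrees with $h\sigma$ at all cells before $x$. So
$g(\sigma x)$ is one of the values counted by $b_{h\sigma}(x)$. Hence
\[b(\sigma x)=b_h(\sigma x)\leq b_{h\sigma}(x)=b(x).\]
\end{prfof}

\begin{prfof}{Theorem \ref{main}}
Suppose that $A^C\cong B^C$, and let $Z$ admit a morphism to $C$. Put
$d_A(n)=|[Z\times C^n,A]|$, and define $d_B(n)$ similarly. For $n\geq1$ we have
\[d_A(n)=|[Z\times C^{n-1},A^C]|=|[Z\times C^{n-1},B^C]|=d_B(n).\]
Now $Z$ is a retract of $Z\times C^n$. So each of these two sequences is either
always zero or always positive, and they are in the same case. In the positive
case, Proposition~\ref{tame} and Lemma~\ref{extrap} apply to their logarithms.
Either way $d_A(0)=d_B(0)$. All the assertions now follow from
Lemma~\ref{reduce}.
\end{prfof}

\begin{prfof}{Corollary \ref{modules}}
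Let $P$ be a presheaf of finite $\Lambda$-modules. Let $H\subseteq A^P$ consist,
at $t$, of the morphisms $y(t)\times P\lra A$ which are linear in the second
variable. This is a presheaf of abelian groups, so it is uniform and has a
point. The morphisms $C^n\lra H$ correspond to the linear morphisms
$P\lra A^{C^n}$. By Proposition~\ref{tame} with $Z=1$, the logarithm of their
number is an exponential polynomial.

The same holds for $B$, and the two sequences agree for $n\geq1$. So they agree
at $n=0$, and Lemma~\ref{lovasz}(i) applies to the class of presheaves of finite
$\Lambda$-modules.
\end{prfof}

\begin{prfof}{Corollary \ref{sums}}
Let $Z$ be connected, so that every $Z\times C^n$ is connected. With the
notation above, $d_A(n)$ and $d_B(n)$ are sums of the corresponding sequences
for the uniform summands. Each of these is zero or has the form $e^{a(n)}$ with
$a$ an exponential polynomial. Collecting the terms whose exponents differ by a
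constant, we obtain
\[d_A(n)-d_B(n)=\sum_l\lambda_le^{a_l(n)}\qquad(n\geq0),\]
where $a_l-a_{l'}$ tends to $\pm\infty$ for $l\neq l'$. The left hand side
vanishes for $n\geq1$, so all the $\lambda_l$ are zero. Thus $|[Z,A]|=|[Z,B]|$.
This extends to all $Z$ by taking products over components, and
Lemma~\ref{lovasz}(i) applies.
\end{prfof}

\subsection{Arbitrary bases}

For a general $A$ the number of morphisms $Z\times C^n\lra A$ is far less
regular; the Dedekind numbers are an example. We therefore extrapolate other
invariants. The first theorem concerns relational structures, and uses the
functions $N_R$ of Section~\ref{structures}.

\begin{theorem}\label{counts}
Let $A$, $B$ and $C$ be any $L$-structures. If some bijection from $A^C$ to
$B^C$ preserves all the functions $N_R$, then $A\times C\cong B\times C$.
\end{theorem}

\begin{theorem}\label{linear}
Let $E$ and $F$ be presheaves of finite-dimensional vector spaces over a field,
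with finite subpresheaves $A\subseteq E$ and $B\subseteq F$. If some linear
isomorphism $E^C\lra F^C$ carries $A^C$ onto $B^C$, then
$A\times C\cong B\times C$.
\end{theorem}

To apply Theorem~\ref{linear} to an $L$-structure $A$, embed $A(V)$ in a vector
space $E(V)$, and put $E(R)=E(V)^k$ for each symbol $R$ of arity $k$. Do the
same for $B$. The hypothesis is then that an isomorphism $A^C\lra B^C$ is the
restriction of a linear isomorphism $E(V)^{C(V)}\lra F(V)^{C(V)}$. The relations
themselves need not be linear.

For the third theorem, fix a congruence distributive variety $\V$. Fix also a
set $\T_0$ of objects of $\T$, such that every arrow with codomain in $\T_0$ has
its domain in $\T_0$.

\begin{definition}
A \emph{$\V$-presheaf} is a presheaf $A$ with a $\V$-algebra structure on $A(t)$
for each $t\in\T_0$, such that the arrows between these objects act by
homomorphisms. Morphisms of $\V$-presheaves are required to be homomorphisms at
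each $t\in\T_0$. We call $A$ \emph{separated} if each of its elements is
determined by its restrictions along the arrows with domain in $\T_0$.
\end{definition}

If $A$ is a $\V$-presheaf then so is $A^X$, for any presheaf $X$. Indeed, for
$t\in\T_0$ all the elements of $y(t)\times X$ lie over objects of $\T_0$, so the
operations on $A^X(t)$ can be defined pointwise.

\begin{theorem}\label{distrib}
Let $A$ and $B$ be separated $\V$-presheaves, and let $C$ be a presheaf with a
point. If $A^C\cong B^C$ as $\V$-presheaves, then $A\cong B$ as $\V$-presheaves.
\end{theorem}

Taking $\T=\T_L$ and $\T_0=\{V\}$ gives case (iii) of the Introduction. No
compatibility between the operations and the relations is required. Taking
reflexive graphs, with $\T_0$ the set of all objects and $\V$ the variety of
lattices, recovers the known cancellation of a non-empty finite poset exponent
for finite lattices.

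\begin{prfof}{Theorem \ref{counts}}
We may assume that $C$ is non-empty. Then $A$ and $B$ have the same number $q$
of elements, and we may assume that $q>0$.

Fix $\gamma:Z\lra C$, and put $X=Z\times C^n$. We call the elements of the sets
$X(R)$ \emph{edges}. Choose a function $h:X(V)\lra A(V)$ uniformly at random,
and let $s_A(n)$ be the number of edges which it sends into the corresponding
relation of $A$.

For $n\geq1$ write $X=X'\times C$, and transpose $h$ to a function
$\tilde h:X'(V)\lra A^C(V)$. Then
\[s_A(n)=\sum_R\ \sum_{e\in X'(R)}N_R(\tilde he_1,\ldots,\tilde he_k),\]
where $e_1,\ldots,e_k$ are the vertices of $e$. So $s_A(n)$ and $s_B(n)$ have
the same distribution for $n\geq1$.

Now fix $r$. The $r$-th moment of $s_A(n)$ is the sum, over lists of $r$ edges,
of the probability that all the edges in the list are sent into $A$. Regard
these lists as cells, as in Section~\ref{realise}. The probability depends only
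on the type of the cell and on which vertices of its edges coincide. In
particular it takes finitely many values.

Two vertices $(z,w)$ and $(z',w')$ coincide when $z=z'$ and $w=w'$. This
condition is unaffected by a duplication. It is also unaffected by an insertion,
which puts the same letter into both words if $z=z'$. An admissible deletion
undoes an insertion. So the probability is invariant under admissible moves, and
by Proposition~\ref{count} the moment is an exponential polynomial.

The same holds for $B$. By Lemma~\ref{extrap}, $s_A(0)$ and $s_B(0)$ have the
same moments. Since they take finitely many values, they have the same
distribution. Finally, $|[Z,A]|$ is $q^{|Z(V)|}$ times the probability that
$s_A(0)$ is the total number of edges of $Z$. So $|[Z,A]|=|[Z,B]|$, and
Lemma~\ref{reduce} applies.
\end{prfof}

\begin{prfof}{Theorem \ref{linear}}
Fix $\gamma:Z\lra C$, and let $r$ be larger than both $|[Z,A]|$ and $|[Z,B]|$.
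The finite set $[Z\times C^n,A]$ lies in the vector space $[Z\times C^n,E]$. Let
$P_A(n)$ be the space of functions on this set which are restrictions of
polynomials of degree at most $r$, and define $P_B(n)$ similarly.

For $n\geq1$, the given isomorphism induces a linear isomorphism of the ambient
spaces which matches the two finite sets. So $\dim P_A(n)=\dim P_B(n)$ for
$n\geq1$. On the other hand, the indicator function of a point in a set of at
most $r$ vectors is a product of fewer than $r$ affine functions. So
\[\dim P_A(0)=|[Z,A]|,\qquad\dim P_B(0)=|[Z,B]|.\]
By Lemmas~\ref{reduce} and \ref{extrap}, it remains to show that $\dim P_A(n)$
is an exponential polynomial.

Choose a basis for the dual of each $E(t)$. Then $P_A(n)$ is spanned by the
monomials
\[m_x(h)=\prod_l\varepsilon_l\bigl(h(x_l)\bigr).\]
Here $x$ consists of a list of at most $r$ elements $x_l$ of $Z\times C^n$,
together with a basic functional $\varepsilon_l$ for each entry. We regard $x$
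as a cell, including the $\varepsilon_l$ in its type. Put $k(x)=0$ if $m_x$ is a
linear combination of the $m_u$ with $u<x$, and $k(x)=1$ otherwise. The sum of
$k$ over the cells of length $n$ is $\dim P_A(n)$.

For any move $\sigma$ we have $m_{\sigma u}(h)=m_u(h\sigma)$. So a relation
$m_x=\sum_{u<x}\lambda_um_u$ gives a relation
\[m_{\sigma x}=\sum_{u<x}\lambda_um_{\sigma u}.\]
If $\sigma$ is admissible at $x$, then each $\sigma u$ here precedes $\sigma x$,
by Lemma~\ref{order}. Hence $k(\sigma x)\leq k(x)$, and Proposition~\ref{count}
applies.
\end{prfof}

\begin{prfof}{Theorem \ref{distrib}}
In this proof $[-,-]$ denotes morphisms of $\V$-presheaves. Let $D$ be a
separated $\V$-presheaf. We show that $|[A^{C^n},D]|$ is an exponential
polynomial. The same then holds for $B$, and the two sequences agree for
$n\geq1$. So they agree at $n=0$, and the result follows from
Lemma~\ref{lovasz}(ii), since subalgebras of separated $\V$-presheaves are
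separated.

Put
\[N=\sum_{t\in\T_0}|D(t)|^2,\qquad m=\bigl(\max_s|C(s)|\bigr)^N.\]
For a word $w\in\{0,\ldots,m\}^n$ define
\[\delta_w:C^m\lra C^n,\qquad(c_1,\ldots,c_m)\mapsto(c_{w_1},\ldots,c_{w_n}),\]
where $c_0$ stands for the point of $C$. Write
$\delta_w^*:A^{C^n}\lra A^{C^m}$ for restriction along $\delta_w$. We claim that
every $\phi\in[A^{C^n},D]$ has the form $\psi\delta_w^*$ for some $w$ and some
$\psi\in[A^{C^m},D]$.

We begin with J\'onsson's argument \cite{jon}. Let $t\in\T_0$. For each pair of
distinct elements in the image of $\phi_t$, choose preimages, and choose a
congruence $\kappa\supseteq\ker\phi_t$ which is maximal subject to keeping these
preimages apart. Each $\kappa$ is meet-irreducible, and $\ker\phi_t$ is the
intersection of these at most $|D(t)|^2$ congruences.

For an element $x$ of $y(t)\times C^n$, let $\eta_x$ be the kernel of evaluation
at $x$. The intersection of the finitely many $\eta_x$ is equality. So
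distributivity gives
\[\kappa=\bigwedge_x(\kappa\vee\eta_x),\]
and therefore $\eta_x\subseteq\kappa$ for some $x$. Thus $\phi_t(f)$ depends
only on the values of $f$ at $|D(t)|^2$ or fewer elements.

As $t$ varies we obtain at most $N$ elements, each of which carries a word of
length $n$. Write these words as the rows of an array. The array has at most $m$
distinct columns. So we can choose $w\in\{1,\ldots,m\}^n$ such that $w_i=w_j$
exactly when the $i$-th and $j$-th columns are equal. Then each of the chosen
elements lies in the image of $1\times\delta_w$.

Define $\rho:C^n\lra C^m$ by taking its $j$-th coordinate to be $c_i$ for some
$i$ with $w_i=j$, or the point of $C$ if there is no such $i$. We have
$\delta_w\rho\delta_w=\delta_w$. So $f$ and $\rho^*\delta_w^*f$ agree at the
chosen elements, and hence $\phi=\phi\rho^*\delta_w^*$ at every object of
$\T_0$. Since $D$ is separated, this holds at every object of $\T$. The claim
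follows, with $\psi=\phi\rho^*$.

Now take the elements of $[A^{C^m},D]$ as types, each with the alphabet
$\{0<1<\cdots<m\}$. A cell $x=(\psi,w)$ gives a morphism
$\phi_x=\psi\delta_w^*$. Put $k(x)=0$ if $\phi_x=\phi_u$ for some $u<x$, and
$k(x)=1$ otherwise. By the claim, the sum of $k$ over the cells of length $n$ is
$|[A^{C^n},D]|$.

A move $\sigma$ also defines a morphism $\sigma:C^n\lra C^{n\pm1}$, and
$\delta_{\sigma w}=\sigma\delta_w$. Thus $\phi_{\sigma x}=\phi_x\sigma^*$, and
so $\phi_x=\phi_u$ implies $\phi_{\sigma x}=\phi_{\sigma u}$. By
Lemma~\ref{order} we have $k(\sigma x)\leq k(x)$ whenever $\sigma$ is admissible
at $x$, and Proposition~\ref{count} completes the proof.
\end{prfof}

\subsection{The remaining case}

The finiteness of $\T$ cannot be dropped, even if all the values of the
presheaves are finite. Take $\T$ to be the opposite of the category of pointed
sets $\{0,1,\ldots,n\}$, and let $C$ be represented by $\{0,1\}$. Then $C$ has a
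point, and $A^C(n)=A(n+1)$ for every presheaf $A$.

Let $W(n)$ be the $\mathbb F_2$-vector space with basis $1,\ldots,n$, made into
a presheaf by treating the base point as zero. Let $A$ and $B$ be the even and
odd parts of the exterior algebra of $W$. Since
$W(n+1)\cong W(n)\oplus\mathbb F_2$ naturally in $n$, both $A^C$ and $B^C$ are
linearly isomorphic to the whole exterior algebra. But $A(0)$ has two elements
and $B(0)$ has one. So Theorems~\ref{main} and \ref{linear} both fail for this
$\T$.

For finite $\T$ we know of no counterexample to $(*)$. By the results above, a
counterexample among relational structures would have at least one base which is
not uniform. Moreover, no isomorphism between its exponentials could be linear,
or could preserve the functions $N_R$. Whether such an example exists is a
question that we leave open.

\end{document}
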